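\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQQ}{\hat{\mathbb{Q}}}

\begin{document}

\title[Simple loops in $(2,p)$-torus link complements]
{Simple loops on 2-bridge spheres in $(2,p)$-torus link complements: a short proof of the homotopy classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10, 20E06}

\begin{abstract}
Lee and Sakuma used small cancellation theory to determine when two essential simple loops on the 2-bridge sphere of a $(2,p)$-torus link are homotopic in the link complement. We give a short elementary proof of their theorem. In an index two extension of the link group, the loop of slope $s$ is represented by an explicit word in which the exponents, with alternating signs removed, have mean $1/s$. Both directions of the theorem are read off from this word.
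\end{abstract}
\maketitle

\section{Introduction}

A 2-bridge sphere of a 2-bridge link $K$ meets $S^3-K$ in a 4-punctured sphere, whose essential simple loops are indexed by their slopes. Lee and Sakuma decided which of these loops are null-homotopic in $S^3-K$ \cite{LS0}, and then which pairs of them are homotopic \cite{LS1,LS23}. The main theorem of \cite{LS1} is the answer for the $(2,p)$-torus links. The purpose of this note is to prove that theorem by a short direct computation.

The proof of the only if part in \cite{LS1} rests on the small cancellation conditions $C(4)$ and $T(4)$ and the list of maximal pieces from \cite{LS0}, on a structure theorem for annular diagrams, and on a layer by layer study of these diagrams. The if part is proved separately, by homotopies of the bridge sphere, some of which go back to Ohtsuki, Riley and Sakuma \cite[Proposition~4.6]{ORS}. We know of no other proof of the full theorem. None of these results is used below. Besides van Kampen's theorem and the standard description of rational tangles, we need only the description of conjugacy in a free product.

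We adjoin to the link group an involution $t$ which exchanges the meridians $a$ and $b$, and we put $c=at$. The loop of slope $s\ne0$ then takes the form
\[
c^{m_1}t\,c^{-m_2}t\cdots c^{m_{2q-1}}t\,c^{-m_{2q}}t,
\]
where the integers $m_j$ have mean $1/s$, and the relation of the link group says that $c^p$ is central. Adding $p$ to every $m_j$ therefore changes nothing, and this is the main point of the if part. If $0<m_j<p$ for all $j$, the word is cyclically reduced in the quotient $\ZZ_p*\ZZ_2$. Its conjugacy class then determines the mean up to $1/s\mapsto p-1/s$, and this is the only if part.

Several ingredients are known. The word in $a,b$ from which we start is Riley's \cite[Proposition~1]{Riley}, in the geometric form explained in \cite[Section~5]{LSann}. For $0<s\le1$, the sequence $(m_j)$ is the $S$-sequence of \cite{LS0}, and the substitution $m_j\mapsto p-m_j$ is what annular diagrams produce in \cite[Lemma~5.1]{LS1}. It is classical that the link group becomes a free product of cyclic groups modulo a central subgroup, and Holt and Rees \cite[Proposition~3.1]{HR} use this to test conjugacy. For even $p\ge4$, the image of the link group in $\ZZ_p*\ZZ_2$ is $\langle a,b\mid (ab)^{p/2}\rangle$. Lee and Sakuma \cite{LSH} classified the simple loops in that group, again by diagrams, and noted that it has index two in a Hecke group. What we add is the use of the word in $c,t$, which treats both directions and all $p\ge2$ at once. The method is special to torus links, and does not replace the structure theorem of \cite{LS1} for the links of \cite{LS23}.

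This note is organized as follows. Section~\ref{sec:main} fixes notation and states the theorem in the two forms given in \cite{LS1}. Section~\ref{sec:prelim} derives the word displayed above. Sections~\ref{sec:if} and~\ref{sec:onlyif} prove the if part and the only if part, respectively.

\section{Main result}\label{sec:main}

We follow the notation of \cite{LS1}. Let $S$ be the 4-punctured sphere obtained by dividing $\RR^2-\ZZ^2$ by the group generated by the $\pi$-rotations about the lattice points. For $s\in\QQQ=\QQ\cup\{\infty\}$, the lines of slope $s$ in $\RR^2-\ZZ^2$ project to mutually isotopic unoriented simple loops, denoted by $\alpha_s$. Up to isotopy, these are all the essential simple loops in $S$. The 2-bridge link $K(r)$ is obtained by gluing two rational tangles along their common punctured boundary $S$, so that $\alpha_\infty$ bounds a disk separating the strings of the upper tangle and $\alpha_r$ bounds such a disk in the lower one. Throughout, $p\ge2$ is an integer, so that $K(1/p)$ is a $(2,p)$-torus link.

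Let $\Gamma_r$ be the group generated by the reflections in the edges of the Farey tessellation which end at $r$. In particular, $\Gamma_\infty$ is generated by the maps
\[
\gamma_k(s)=2k-s\qquad(k\in\ZZ).
\]
Let $\tau$ be the reflection in the geodesic from $0$ to $2/p$. It is given by
\[
\tau(s)=\frac{s}{ps-1},\qquad\text{that is,}\qquad \frac1{\tau(s)}=p-\frac1s.
\]
Put $\tilde\Gamma_{1/p}=\langle\Gamma_\infty,\Gamma_{1/p},\tau\rangle$. Since $\tau$ is an automorphism of the Farey tessellation which exchanges $\infty$ and $1/p$, we have $\Gamma_{1/p}=\tau\Gamma_\infty\tau$. Hence $\tilde\Gamma_{1/p}$ is generated by the $\gamma_k$ together with $\psi=\tau\gamma_0$, which satisfies $1/\psi(s)=1/s+p$.

\begin{maintheorem}[Lee--Sakuma {\cite[Main Theorem~2.4]{LS1}}]\label{main1}
Two slopes $s,s'\in\QQQ$ give unoriented loops $\alpha_s,\alpha_{s'}$ that are homotopic in $S^3-K(1/p)$ if and only if they belong to one orbit of $\tilde\Gamma_{1/p}$.
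\end{maintheorem}

The second form of the theorem concerns the set $I=\QQ\cap[\frac1{p-1},1]$, whose role is explained by the following lemma.

\begin{lemma}\label{lem:orbit}
Every $\tilde\Gamma_{1/p}$-orbit in $\QQQ$ meets $I\cup\{0,\infty\}$.
\end{lemma}

\begin{proof}
Choose $s=q/n$ in the orbit with $|q|+|n|$ minimal. After applying $\gamma_0$ if necessary, either $s\in\{0,\infty\}$ or we may take $q,n>0$. In the latter case, compare $s$ with $\gamma_1(s)=(2n-q)/n$ and $\tau(s)=q/(pq-n)$. Minimality gives $|2n-q|\ge q$ and $|pq-n|\ge n$, that is, $q\le n\le pq/2$. Thus $1\le 1/s\le p/2\le p-1$.
\end{proof}

\begin{maintheorem}[Lee--Sakuma {\cite[Main Theorem~2.7]{LS1}}]\label{main2}
Let $s$ and $s'$ be distinct elements of $I\cup\{0\}$. The unoriented loops $\alpha_s,\alpha_{s'}$ are homotopic in $S^3-K(1/p)$ if and only if $s'=\tau(s)$. Equivalently, $s$ and $s'$ are positive fractions $q/n$ and $q'/n'$ in lowest terms with $q=q'$ and $n+n'=pq$.
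\end{maintheorem}

The two conditions are equivalent because $\tau(0)=0$, and because $\tau(q/n)=q/(pq-n)$ is in lowest terms whenever $q/n$ is.

\section{Preliminaries}\label{sec:prelim}

\subsection{The upper presentation}
The vertical lines $x=i$ with $i$ even, and those with $i$ odd, project to two arcs of the bridge sphere. These arcs and the two strings of the upper tangle cobound two disjoint disks. The complement of the upper tangle has free fundamental group $F=F(a,b)$, with meridians $a,b$ dual to these disks. So a loop in $S$ represents the word that records its signed crossings with the two arcs. The rotations about lattice points give consecutive unit segments of a vertical line opposite co-orientations. With suitable orientations of $a$ and $b$, we obtain the following rule for paths in $\RR^2-\ZZ^2$. Put $g_i=a$ for even $i$ and $g_i=b$ for odd $i$.
\begin{equation}\label{rule}
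\text{A left-to-right crossing of $\{i\}\times(j,j+1)$ reads $g_i^{(-1)^j}$.}
\end{equation}
A right-to-left crossing reads the inverse letter.

If $s=q/n$ is in lowest terms, then any segment in a line of slope $s$ in $\RR^2-\ZZ^2$ with displacement $\pm(2n,2q)$ runs once around $\alpha_s$. We call such a segment a \emph{period} of slope $s$. For $s\ne0$ we normalize $q\ge1$, allowing any $n\in\ZZ$ (so $\infty=1/0$), and we let $u_s\in F$ be the word read upward along the period
\[
x=\frac nq\,y-\frac1{2q},\qquad 0\le y\le 2q.
\]
The loop $\alpha_0$ is represented by $u_0=ab$, and clearly $u_\infty=1$.

By van Kampen's theorem, the link group is $G=\pi_1(S^3-K(1/p))=F/N$, where $N$ is the normal closure of $u_{1/p}$ in $F$. The unoriented loops $\alpha_s$ and $\alpha_{s'}$ are homotopic in $S^3-K(1/p)$ exactly when $u_{s'}$ is conjugate in $G$ to $u_s$ or $u_s^{-1}$.

\subsection{An extension of index two}
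Let $\hat F=F\rtimes\langle t\rangle$, where $t^2=1$ and $tat=b$. In terms of $c=at$,
\[
\hat F=\langle c,t\mid t^2\rangle,\qquad a=ct,\quad b=tc,\quad a^{-1}=tc^{-1},\quad b^{-1}=c^{-1}t.
\]
The last four equations combine into
\begin{equation}\label{letter}
g_i^{(-1)^j}=t^{i+j}\,c^{(-1)^j}\,t^{i+j+1}.
\end{equation}
For a sequence of integers of even length, write
\[
W(m_1,\dots,m_{2q})=c^{m_1}t\,c^{-m_2}t\cdots c^{m_{2q-1}}t\,c^{-m_{2q}}t.
\]

\begin{lemma}\label{lem:word}
Let $s=q/n\neq0$ be normalized as above, and put
\[
m_j=\lceil jn/q\rceil-\lceil (j-1)n/q\rceil\qquad(1\le j\le 2q).
\]
Then $u_s=W(m_1,\dots,m_{2q})$ in $\hat F$. The $m_j$ have mean $1/s$, and $|m_j-1/s|<1$ for every $j$.
\end{lemma}

\begin{proof}
Call the strip $i-1<x<i$ the $i$-th column. At height $j$, the period defining $u_s$ lies in column $k_j=\lceil jn/q\rceil$. By \eqref{rule} and \eqref{letter}, a step from column $i$ to column $i'=i\pm1$ between heights $j$ and $j+1$ reads $t^{i+j}c^{(-1)^j(i'-i)}t^{i'+j}$. Since $t^2=1$, successive steps telescope. So the whole part of the period between these heights reads
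\[
t^{k_j+j}\,c^{(-1)^jm_{j+1}}\,t^{k_{j+1}+j}.
\]
(If $m_{j+1}=0$, this expression is trivial, as it should be.) Multiply these elements for $j=0,\dots,2q-1$. Between consecutive powers of $c$ stands $t^{k_{j+1}+j}t^{k_{j+1}+j+1}=t$. Since $k_0=0$ and $k_{2q}=2n$, the power of $t$ is $1$ at the left end and $t$ at the right end. This proves the formula. Finally $\sum m_j=k_{2q}-k_0=2n$, and the inequality follows from $0\le k_j-jn/q<1$.
\end{proof}

\begin{example}
For $s=2/3$ we have $u_s=aba^{-1}bab^{-1}=c^2tc^{-1}tc^2tc^{-1}t=W(2,1,2,1)$.
\end{example}

\begin{corollary}\label{cor:group}
The natural map from $G$ to
\[
\hat G=\langle c,t\mid t^2=1,\ c^pt=tc^p\rangle
\]
is well defined and injective.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:word}, $u_{1/p}=c^ptc^{-p}t$, and so $tu_{1/p}t=u_{1/p}^{-1}$. Hence $N$ is also the normal closure of $u_{1/p}$ in $\hat F$, and $G=F/N\subset\hat F/N=\hat G$.
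\end{proof}

\subsection{Conjugacy in a free product}
Consider a product $w_1\cdots w_\ell$, with $\ell\ge2$, of nontrivial elements of the factors of a free product. The $w_i$ are its \emph{syllables}. The product is \emph{cyclically reduced} if cyclically consecutive syllables lie in different factors. We use the following textbook fact.

\begin{theorem}[{\cite[Theorem~IV.1.4]{LyS}}]\label{thm:free}
A cyclically reduced product of at least two syllables is not conjugate into a factor. If two such products are conjugate, then their sequences of syllables differ by a cyclic permutation.
\end{theorem}

\section{Proof of the if part of the main theorems}\label{sec:if}

It is enough to show that the generators $\gamma_k$ and $\psi$ of $\tilde\Gamma_{1/p}$ preserve the homotopy class of every $\alpha_s$.

The affine map $(x,y)\mapsto(x,\,2kx+1-y)$ preserves $\ZZ^2$ and the left-to-right direction. It sends $\{i\}\times(j,j+1)$ to $\{i\}\times(j',j'+1)$, where $j'=2ki-j\equiv j\pmod 2$. By \eqref{rule}, it does not change the word read along a path. It takes a period of slope $s$ to one of slope $2k-s$, so $\alpha_s$ and $\alpha_{\gamma_k(s)}$ are homotopic.

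The map $\psi$ fixes $0$. For $s=q/n\ne0$ we have $\psi(s)=q/(n+pq)$, so $\psi$ keeps $q$ and adds $p$ to each $m_j$ in Lemma~\ref{lem:word}. This inserts $q$ factors $c^p$ and $q$ factors $c^{-p}$ into the word. They cancel in $\hat G$, where $c^p$ is central. Thus $u_{\psi(s)}=u_s$ in $\hat G$, and hence in $G$ by Corollary~\ref{cor:group}. \qed

\section{Proof of the only if part of the main theorems}\label{sec:onlyif}

\begin{lemma}\label{lem:separate}
If $s,s'\in I\cup\{0,\infty\}$ and the unoriented loops $\alpha_s,\alpha_{s'}$ are homotopic in $S^3-K(1/p)$, then $s'=s$ or $s'=\tau(s)$.
\end{lemma}

This lemma contains the only if part of Main Theorem~\ref{main2}. To deduce that of Main Theorem~\ref{main1}, suppose that $\alpha_s$ and $\alpha_{s'}$ are homotopic. Move $s$ and $s'$ within their orbits into $I\cup\{0,\infty\}$, using Lemma~\ref{lem:orbit}. By Section~\ref{sec:if} the loops remain homotopic, and Lemma~\ref{lem:separate} shows that the two orbits coincide.

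\begin{proof}[Proof of Lemma~\ref{lem:separate}]
The homomorphism $\hat G\to\ZZ$ with $c\mapsto1$ and $t\mapsto0$ sends $u_0=c^2$ to $2$, whereas $u_\infty=1$. So $\alpha_0$ and $\alpha_\infty$ are not homotopic, and by symmetry we may assume $s\in I$. From now on we compute in the quotient
\[
\hat G/\langle c^p\rangle=\langle c\mid c^p\rangle*\langle t\mid t^2\rangle,
\]
in which $u_{s'}$ is conjugate to $u_s^{\pm1}$.

Call a sequence $m=(m_1,\dots,m_{2q})$ of integers \emph{admissible} if $0<m_j<p$ for all $j$. For such a sequence, $W(m)$ is cyclically reduced, and its syllables determine $m$. Since $1\le 1/s\le p-1$, Lemma~\ref{lem:word} gives $u_s=W(m)$ with $m$ admissible of mean $1/s$. By Theorem~\ref{thm:free}, $u_s$ is not conjugate into a factor. Hence $s'\notin\{0,\infty\}$, and likewise $u_{s'}=W(m')$ with $m'$ admissible of mean $1/s'$.

We have $W(m_1,\dots,m_{2q})^{-1}=t\,W(m_{2q},\dots,m_1)\,t$. So, after reversing $m$ if necessary, which does not change its mean, $W(m')$ is conjugate to $W(m)$. By Theorem~\ref{thm:free}, and since both words begin with a power of $c$, the word $W(m')$ arises from $W(m)$ by repeatedly moving the first two syllables to the end. As $c^p=1$, one such move is
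\[
W(m_1,\dots,m_{2q})\longmapsto W(p-m_2,\dots,p-m_{2q},\,p-m_1).
\]
It preserves admissibility and replaces the mean $\mu$ by $p-\mu$. Therefore $1/s'$ equals $1/s$ or $p-1/s$, that is, $s'=s$ or $s'=\tau(s)$.
\end{proof}

\begin{remark}
The classification of null-homotopic loops in \cite{LS0} was not used, and for $K(1/p)$ it follows from Main Theorem~\ref{main1}. Indeed, $\alpha_s$ is null-homotopic exactly when $s$ lies in the $\tilde\Gamma_{1/p}$-orbit of $\infty$. Since $\tau$ normalizes $\langle\Gamma_\infty,\Gamma_{1/p}\rangle$, this orbit is the union of the $\langle\Gamma_\infty,\Gamma_{1/p}\rangle$-orbits of $\infty$ and $1/p$.
\end{remark}

\end{document}
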